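\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

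\title{Ramanujan complexes and golden gates in $PU(3)$\\ via the Weil representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evra and Parzanchevski extended the Lubotzky--Phillips--Sarnak construction to
$PU(3)$, obtaining Ramanujan Schreier complexes and golden gates for a $96$-fold
quotient of $PU(3)$. We give a short proof of their theorem. Hermite reduction
replaces the mass formula, and a single local argument excludes all the
representations which violate the Ramanujan conjecture: a fixed vector in one of
them would yield a function on $\Q_2(i)$ which is both even and odd. The same
argument gives Ramanujan Cayley complexes and golden gates for $PU(3)$ itself,
which for these lattices were conditional on a conjecture about A-packets.
\end{abstract}

\section{Introduction}

Lubotzky, Phillips and Sarnak used the integral quaternions of norm $p$ to build
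Ramanujan graphs \cite{LPS88} and optimally distributed generators of $PU(2)$
\cite{LPS86}. The first construction led to Ramanujan complexes
\cite{Li04,LSV05}, and the second to the golden gates of \cite{PS18}. Both rest
on a lattice which acts simply-transitively on a tree, and on the Ramanujan
conjecture. For unitary groups in three variables the naive form of this
conjecture is false (see \cite{HPS79,GR91}). Evra and Parzanchevski \cite{EP22}
nevertheless found lattices for which both constructions can be carried out.

Let $p\neq q$ be odd primes. Put $p'=p$ if $p\equiv1\Mod4$ and $p'=p^2$
otherwise, and let
\[
S_p=\left\{g\in M_3(\Z[i])\ \middle|\ gg^*=p'I,\ \ g\text{ non-scalar},\ \
g_{11}\equiv g_{22}\equiv g_{33}\equiv1\Mod{2+2i}\right\}.
\]
Define a finite group $G_q$ and a $G_q$-set $Y_q$ by
\[
(G_q,Y_q)=\begin{cases}
\big(PGL_3(\F_q),\ \mathbb{P}^2(\F_q)\big) & q\equiv1\Mod4\\
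\big(PGU_3(\F_q),\ \{v\in\mathbb{P}^2(\F_q[i])\mid v^*v=0\}\big) & q\equiv3\Mod4.
\end{cases}
\]
Reducing $S_p$ modulo $q$, with $i\mapsto\sqrt{-1}\in\F_q$ in the first case,
gives a multiset $S_{p,q}$ in $G_q$. It generates a subgroup $G_{p,q}$. Our
purpose is to reprove the following result.

\begin{thm}[{\cite[Thm.\ 1.1]{EP22}}]\label{thm:main}
Let $Y^{p,q}$ be the Schreier graph of $S_{p,q}$ acting on $Y_q$.
\begin{enumerate}
\item The elements of $S_p$ form golden gates for $PU_3(\Z)\backslash PU(3)$.
\item For $p\equiv1\Mod4$, there is a two-dimensional Ramanujan complex whose
one-skeleton is $Y^{p,q}$.
\item For $p\equiv3\Mod4$, there is a $(p^3+1,p+1)$-biregular Ramanujan graph
whose non-backtracking $2$-walks between vertices of degree $p^3+1$ form $Y^{p,q}$.
\end{enumerate}
\end{thm}

The proof gives more at no extra cost. The next statement is deduced in
\cite[Thm.\ 1.2]{EP22} from a conjecture on levels in A-packets, and the Ramanujan
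property of these Cayley graphs is still conditional in \cite{EFMP}. We bypass the
conjecture, and do not prove it in general.

\begin{thm}\label{thm:cayley}
Theorem \ref{thm:main} remains true with $PU(3)$ in place of
$PU_3(\Z)\backslash PU(3)$, and with the Cayley graph
$X^{p,q}=Cay(G_{p,q},S_{p,q})$ in place of $Y^{p,q}$.
\end{thm}

For a ring $R$ write $R[i]=R\otimes\Z[i]$ and
$U(R)=\{g\in M_3(R[i])\mid gg^*=I\}$, and let
\[
K_2=\left\{g\in U(\Z_2)\ \middle|\ g_{11}\equiv g_{22}\equiv g_{33}\equiv1\Mod{2+2i}\right\}.
\]
As in \cite{LPS88,EP22}, there is an arithmetic ingredient and a spectral one.

\begin{thm}[{\cite[Thm.\ 1.3]{EP22}}]\label{thm:simp}
The group $\Lambda_p$ which $S_p$ generates modulo scalars is simply-transitive on
the hyperspecial vertices in the building of $PGU_3(\Q_p)$. Under this action
$S_p$ corresponds bijectively to the hyperspecial vertices nearest to the base
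vertex.
\end{thm}

\begin{thm}\label{thm:ram}
Let $\pi$ be an automorphic representation of $U(\A)$ with a nonzero $K_2$-fixed
vector. If $\dim\pi>1$, then $\pi_p$ is tempered for every odd prime $p$.
\end{thm}

In \cite{EP22}, Theorem \ref{thm:simp} is obtained from Tamagawa numbers and local
densities; see \cite[\S2]{DEP} for other criteria for class number one. We use a
few lines of Hermite reduction instead.

The spectral ingredient rests, here as in \cite{EP22}, on Rogawski's
classification and on the Ramanujan conjecture for conjugate self-dual
cohomological cusp forms. These leave the task of excluding the endoscopic
A-packets, whose local factor at $2$ has a non-tempered member and a supercuspidal
one. In \cite{EP22} this is done in one way for the gates, through
Iwahori-spherical representations of ramified unitary groups, and in another for
the Schreier graphs, by a global argument involving the prime $q$. Neither
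controls $K_2$-fixed vectors in the supercuspidal member.

We use the theorem of Gelbart and Rogawski that both members occur in Weil
representations. That theorem says nothing about levels, but it allows a direct
computation, which goes as follows. The group $K_2$ contains a copy of
\[
\Delta=\{h\in SL_2(\Z_2)\mid h\equiv\pm I\Mod4\},
\]
and the ambient $SL_2(\Q_2)$ acts in a Weil representation through its usual
action on functions on $\Q_2(i)$. Invariance under the unipotent elements of
$\Delta$ forces such a function to be even, and invariance under $-I$ forces it to
be odd. The latter sign comes from the ramification of the quadratic character of
$\Q(i)$, which also drives the argument of \cite{EP22}. The theta correspondence
was applied earlier to levels in these packets in \cite[\S7]{EFMP}.

After the definitions in \S\ref{sec:prelim}, we prove Theorem \ref{thm:simp} in
\S\ref{sec:lattice}. The spectral consequences of Theorem \ref{thm:ram} are drawn
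in \S\ref{sec:rep}, and that theorem is proved in \S\ref{sec:ram}. Theorems
\ref{thm:main} and \ref{thm:cayley} follow in \S\ref{sec:final}. The approximation
property of the gates, which \cite{EP22} refers to an algorithm with a heuristic
running time, is discussed in Remark \ref{rem:approx} and treated unconditionally
in \S\ref{subsec:approx}.

\section{Preliminaries}\label{sec:prelim}

We write $SU(R)$ for the determinant-one subgroup of $U(R)$, and $PU(R)$ for
$U(R)$ modulo scalars. If $gg^*=\lambda I$ with $\lambda\in R^\times$, then
$\lambda$ is the norm of $\det(g)/\lambda$, so $PU(R)$ is also the group
$PGU_3(R)$ of similitudes modulo scalars. In particular $G_q=PU(\F_q)$. The units
$\pm1,\pm i$ represent the four invertible classes modulo $2+2i$. We may therefore
fix a Gaussian prime $\p\mid p$ with $\p\equiv1\Mod{2+2i}$, and then
$\p\bar\p=p'$.

\subsection{Ramanujan graphs and complexes}

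Let $G=PU(\Q_p)$, and let $K$ and $G'$ be the images in $G$ of $U(\Z_p)$ and
$SU(\Q_p)$. The hyperspecial vertices of the Bruhat--Tits building $\B$ of $G$ form
the orbit $Gv_0\cong G/K$. We recall the Cartan decomposition \cite{Tit79}.
\begin{itemize}
\item If $p\equiv1\Mod4$, completion at $\p$ identifies $G$ with $PGL_3(\Q_p)$. The
building is two-dimensional, and its vertices, all hyperspecial, are the homothety
classes of lattices in $\Q_p^3$. The double cosets of $K$ are represented by
$\diag(1,p^m,p^n)$ with $0\le m\le n$, which moves $v_0$ to distance $n$.
\item If $p\equiv3\Mod4$, then $\B$ is the $(p^3+1,p+1)$-biregular tree, and the
vertices of degree $p^3+1$ are the hyperspecial ones. In a suitable basis of
$\Z_p[i]^3$ the double cosets are represented by $\diag(p^n,1,p^{-n})$ with
$n\geq0$, which moves $v_0$ to distance $2n$.
\end{itemize}
In both cases put $|g|=n$ for $g$ in the double coset, and call $gv_0$ and $hv_0$
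\emph{neighbors} if $|g^{-1}h|=1$. Then $|g|$ is the distance from $v_0$ to $gv_0$
in the resulting graph $\B^{sp}$. Let $\ord_\p g$ be the least valuation of an
entry of a matrix $g$. Checking on the representatives gives
\begin{equation}\label{eq:dist}
\dist_\B(v_0,gv_0)=-\ord_\p g-\ord_\p g^{-1}.
\end{equation}

A \emph{geometric operator} is a $G$-equivariant operator of finite range on the
functions on a $G$-invariant set of (possibly oriented) cells of $\B$. For a
cocompact lattice $\Gamma\le G$, it acts on $\Gamma\backslash\B$ through its action
on $\Gamma$-invariant functions. Thus incidences in the quotient are counted with
the multiplicities inherited from $\B$, also when $\Gamma$ has torsion.

\begin{defn}[\cite{EP22}]
The quotient $\Gamma\backslash\B$ is \emph{Ramanujan} if every eigenvalue of every
geometric operator $T$ on it either has a $G'$-invariant eigenfunction, or lies in
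the spectrum of $T$ on $L^2(\B)$.
\end{defn}

When $\B$ is a tree, $G'$ is transitive on each of its sides. The definition then
implies that all adjacency eigenvalues other than $\pm\sqrt{(p^3+1)(p+1)}$ lie in
the spectrum of the tree, which is what Theorem \ref{thm:main}(3) requires.

\subsection{Golden gates}

Give $PU(3)$ the Haar probability measure $\mu$ and the bi-invariant metric
$\sqrt{1-|\tr x^*y|/3}$. Let $B(X,\varepsilon)$ be the union of the balls of
\emph{volume} $\varepsilon$ centered at the points of $X$. For a finite
$S\subset PU(3)$, let $S^{(\ell)}$ be the set of elements whose shortest expression
as a word in $S$ has length $\ell$.

\begin{defn}\label{def:gates}
The set $S$ is \emph{golden} for $PU(3)$ if it has the following properties.
\begin{enumerate}
\item Covering: for some polynomial $P$, the numbers
$\varepsilon_\ell=P(\log|S^{(\ell)}|)/|S^{(\ell)}|$ satisfy
$\mu(B(S^{(\ell)},\varepsilon_\ell))\to1$.
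\item Navigation: a shortest word for a given matrix in the semigroup generated by
$S$ can be found in polynomial time.
\item Approximation: given $g\in PU(3)$ and $0<\delta<\frac12$, a randomized
algorithm finds a word of length $O(\log\frac1\delta)$ within distance $\delta$ of
$g$, in expected time polynomial in $\log\frac1\delta$.
\item Growth: $|S^{(\ell)}|$ grows exponentially.
\end{enumerate}
It is golden for $C\backslash PU(3)$, where $C$ is a finite subgroup, if the same
holds with $C\cdot B(S^{(\ell)},\varepsilon_\ell)$ in (1). This is a weaker
requirement.
\end{defn}

\begin{rem}\label{rem:approx}
In \cite{EP22} the third property takes a different form:
\begin{enumerate}
\item[($3'$)] For some $N$, every element of $PU(3)$ is a product of at most $N$
elements $g$ for which an efficient algorithm, given $\ell$ and $\varepsilon$, finds
a point of $B(g,\varepsilon)\cap S^{(\ell)}$ whenever there is one.
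\end{enumerate}
The factors used there are plane rotations, and the algorithm is that of Ross and
Selinger \cite{RS16}. Its analysis assumes fast factoring and an unproved
number-theoretic hypothesis, and we make no claim about it. Since ($3'$) does not
ask that the factors be found efficiently, it holds unconditionally for a formal
reason. The useful statement is (3). We prove both.
\end{rem}

\section{Simply-transitive lattices}\label{sec:lattice}

The first lemma is the elementary observation of \cite[\S3.2]{EP22}, with
essentially the same proof.

\begin{lem}\label{lem:K2}
The set $K_2$ is a group, $U(\Z_2)=U(\Z)K_2$, and $U(\Z)\cap K_2=\{I\}$.
\end{lem}

\begin{proof}
The norm of $z\in\Z_2[i]$ is $1$, $2$ or $0$ modulo $4$, according as $z$ is a unit,
$z\equiv1+i\Mod2$, or $z\equiv0\Mod2$. In a row or column of $g\in U(\Z_2)$ the norms
add up to $1$. So exactly one entry is a unit, and the other two are divisible by
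$1+i$ and congruent modulo $2$. As $U(\Z)$ consists of the monomial matrices with
nonzero entries $\pm1,\pm i$, the last two claims follow. For $g,h\in K_2$ we get
\[
(gh)_{11}=g_{11}h_{11}+g_{12}h_{21}+g_{13}h_{31}\equiv1+2g_{12}h_{21}\equiv1\Mod{2+2i},
\]
and likewise for the other diagonal entries. Finally, $g^{-1}=g^*\in K_2$.
\end{proof}

The next fact is classical (cf.\ \cite{Iya69}). We prove it by Hermite's method.

\begin{lem}\label{lem:hermite}
A self-dual positive definite Hermitian $\Z[i]$-lattice $L$ of rank $n\le3$ has an
orthonormal basis.
\end{lem}

\begin{proof}
A unit vector spans an orthogonal summand, so it suffices to find one. Starting
with $L_1=L$, let $b_j$ be a shortest nonzero vector of $L_j$, and let $L_{j+1}$ be
the projection of $L_j$ to $b_j^\perp$. The numbers $m_j=\|b_j\|^2$ have product
$\det L=1$. Lift $b_{j+1}$ to $b_{j+1}+c_jb_j\in L_j$ with
$|\re c_j|,|\im c_j|\le\frac12$. The lift is no shorter than $b_j$, so
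\[
m_{j+1}\ge(1-|c_j|^2)m_j\ge m_j/2 .
\]
Hence the positive integer $m_1$ is at most $2^{(n-1)/2}$.

Suppose that $m_1\ne1$. Then $n=3$ and equality holds throughout:
$(m_1,m_2,m_3)=(2,1,\frac12)$ and $2c_2=\pm1\pm i$. Thus $L_2$ is spanned by the unit
vectors $b_3+c_2b_2$ and $b_2$, whose inner product is $c_2$, and so all squared
lengths in $L_2$ are integers. But by self-duality some $x\in L$ has
$\langle x,b_1\rangle=1$, and its projection has squared length $\|x\|^2-\frac12$, a
contradiction.
\end{proof}

Let $\bK=K_2\times\prod_{\ell\ne2}U(\Z_\ell)$, and let $\A_f$ denote the finite
adeles. For $g\in U(\A_f)$ the lattice $\Q[i]^3\cap g\hat\Z[i]^3$ is self-dual. An
orthonormal basis of it gives $\gamma\in U(\Q)$ with
$\gamma^{-1}g\in U(\hat\Z)=U(\Z)\bK$. Therefore
\begin{equation}\label{eq:class}
U(\A_f)=U(\Q)\bK .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:simp}]
Let $\tilde\Lambda=U(\Z[1/p])\cap K_2$, and let $\Lambda$ be its image in $G$.
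Applying \eqref{eq:class} to elements of $U(\Q_p)$ gives
$U(\Q_p)=\tilde\Lambda\,U(\Z_p)$, so $\Lambda$ is transitive on $G/K$.

Scaling by powers of $\p$ and $\bar\p$, we can represent any element of $\Lambda$ by
a matrix $g\in M_3(\Z[i])$ with coprime entries and with diagonal
$\equiv1\Mod{2+2i}$. These two conditions determine $g$. We have $gg^*=p^mI$ for some
$m\geq0$, and $\dist_\B(v_0,gv_0)=m$ by \eqref{eq:dist}. If $m=0$ then
$g\in U(\Z)\cap K_2=\{I\}$, so the action is simply-transitive. If $gv_0$ is a
neighbor of $v_0$, then $p^m=p'$ and $g\in S_p$.

Conversely, let $s\in S_p$. Then $s/\p\in\tilde\Lambda$. The entries of $s$ are
coprime, since otherwise $s/\p$ or $s/\bar\p$ would lie in $U(\Z)\cap K_2$ and $s$
would be scalar. So $s\mapsto sv_0$ is a bijection from $S_p$ to the neighbors of
$v_0$. As $\B^{sp}$ is connected, $\Lambda=\Lambda_p$.
\end{proof}

In particular $S_p$ is symmetric in $\Lambda_p$, and
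\begin{equation}\label{eq:sphere}
\B^{sp}\cong Cay(\Lambda_p,S_p),\qquad
S_p^{(\ell)}=\{\gamma\in\Lambda_p\mid|\gamma|=\ell\}.
\end{equation}

\section{Representation theory}\label{sec:rep}

In this section we assume Theorem \ref{thm:ram}, and treat the graphs and the gates
together. Let $G_q'$ be the image of $SU(\F_q)$ in $G_q$, and consider the right
regular representation
\[
\cH=L^2\big(\Lambda_p\backslash(PU(3)\times G_q\times G)\big),
\]
where $\Lambda_p$ is embedded diagonally. Let $\cH_0$ be the orthogonal complement of
the vectors fixed by the normal subgroup $PU(3)\times G_q'\times G'$. Recall that a
unitary representation of $G$ is \emph{tempered} if it is weakly contained in
$L^2(G)$.

\begin{prop}\label{prop:tempered}
As a representation of $G$, the space $\cH_0$ is tempered.
\end{prop}

\begin{proof}
Let $M=U(\R)\,U(\Q_p)\,\bK$. By \eqref{eq:class}, the compact space
$U(\Q)\backslash U(\A)$ equals $\tilde\Lambda\backslash M$. The natural map
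$M\to PU(3)\times G_q\times G$ is onto by Hensel's lemma, is trivial on $K_2$, and
takes $\tilde\Lambda$ onto $\Lambda_p$. Hence $\cH$ embeds $M$-equivariantly in
$L^2(U(\Q)\backslash U(\A))^{K_2}$.

The groups $SU(\Q_v)$ are perfect, so an automorphic character is fixed by
$SU(\R)\times SU(\Z_q)\times SU(\Q_p)$. Its projection to $\cH$ is then fixed by
$PU(3)\times G_q'\times G'$, so the character is orthogonal to $\cH_0$. Thus $\cH_0$
lies in the direct sum of the spaces $\pi^{K_2}$ with $\dim\pi>1$, and Theorem
\ref{thm:ram} applies.
\end{proof}

Let $\Lambda_p(q)$ be the kernel of the map $\Lambda_p\to G_q$.

\begin{prop}\label{prop:spec}
\begin{enumerate}
\item The group $G_{p,q}$ contains $G_q'$.
\item If $\Lambda_p(q)\le\Gamma\le\Lambda_p$, then $\Gamma\backslash\B$ is Ramanujan.
\item Let $T_\ell f(x)=\sum_{s\in S_p^{(\ell)}}f(s^{-1}x)$. There are positive
integers $C,c$ such that $\|T_\ell f\|^2\le C(1+\ell)^c\,|S_p^{(\ell)}|\,\|f\|^2$ for
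all $\ell$ and all $f\in L^2(PU(3))$ of mean zero.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The indicator function of $PU(3)\times G_{p,q}\times G$ is a $G$-fixed vector in
$\cH$. As $G$ is not amenable, $\cH_0$ has no nonzero $G$-fixed vector. So this
function is orthogonal to $\cH_0$, and is therefore $G_q'$-invariant.

(2) Since $\Lambda_p(q)\backslash G\cong\Lambda_p\backslash(G_{p,q}\times G)$, the
representation $L^2(\Gamma\backslash G)$ embeds in $\cH$. The orthogonal complement
$V$ of its $G'$-fixed vectors lands in $\cH_0$, and so is tempered. A $G$-invariant
set of cells is a finite union of orbits $G/Q_j$, with $Q_j$ compact and open. The
geometric operators on it form the unital $*$-algebra of matrices with entries in
the spaces $C_c(Q_j\backslash G/Q_k)$. By weak containment, the norm of such an
operator on $\bigoplus_jV^{Q_j}$ is at most its norm on $\bigoplus_jL^2(G/Q_j)$. We
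thus get a unital homomorphism between the corresponding $C^*$-algebras, and such a
map can only shrink spectra. This proves (2), because $\bigoplus_jV^{Q_j}$ is the
complement of the $G'$-invariant functions on the given cells of $\Gamma\backslash\B$.

(3) We use two standard properties of Harish-Chandra's $K$-bi-invariant function
$\Xi$. The matrix coefficients of $K$-fixed unit vectors in a tempered representation
are bounded by $\Xi$ \cite[Thm.\ 2]{CHH88}, and
$\int_G\Xi(g)^2(1+|g|)^{-c}\,dg\le C$ for some $C,c$ \cite[Lemme II.1.5]{Wal03}. We
give $K$ volume one.

The formula $F(x,y,\gamma k)=f(\gamma^{-1}x)$, for $\gamma\in\Lambda_p$ and $k\in K$,
embeds the functions of mean zero isometrically in $\cH_0^K$. By \eqref{eq:sphere},
$S_p^{(\ell)}K=\{g\in G\mid|g|=\ell\}$, so the sum of the right translations by the
elements of $S_p^{(\ell)}\subset G$ preserves $\cH_0^K$. Evaluating at $(x,y,1)$ shows
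that it acts on $f$ as $T_\ell$. Hence
\[
\|T_\ell f\|^2\le\Big(\sum_{s\in S_p^{(\ell)}}\Xi(s)\Big)^2\|f\|^2
\le|S_p^{(\ell)}|\,\|f\|^2\int_{|g|=\ell}\Xi(g)^2\,dg
\le C(1+\ell)^c\,|S_p^{(\ell)}|\,\|f\|^2.\qedhere
\]
\end{proof}

\section{A Ramanujan-type theorem}\label{sec:ram}

We now prove Theorem \ref{thm:ram}. Let $E=\Q[i]$ and $\E=\Q_2[i]$. The group
$U(\Q_2)$ preserves the symplectic form $\im\langle x,y\rangle$ on the $\Q_2$-space
$\E^3$, and the metaplectic extension of $Sp(\E^3)$ by the circle splits over it. A
\emph{Weil representation} of $U(\Q_2)$ is the pullback, under any splitting, of the
smooth oscillator representation attached to any nontrivial character of $\Q_2$. We
quote three results.

\begin{thm}[{Rogawski \cite[\S\S13.2, 13.3, 14.6]{Rog90}, \cite{Rog92}}]\label{thm:rog}
An automorphic representation $\pi$ of $U(\A)$ with $\dim\pi>1$ is of one of two
kinds.
\begin{enumerate}
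\item[(a)] There is a one-dimensional automorphic representation $\xi$ of
$U_{1,1}\times U_1$ such that $\pi_\ell$ lies in the local A-packet $\Pi(\xi_\ell)$
for every prime $\ell$.
\item[(b)] The base change $\Pi$ of $\pi$ to $GL_3(\A_E)$ is an isobaric sum of
conjugate self-dual cuspidal representations $\Pi_j$ of $GL_{n_j}(\A_E)$. The
parameter of $\Pi_\infty$ is a sum of three distinct characters $(z/\bar z)^a$ with
$a\in\Z$, and $\pi_p$ is tempered if $\Pi$ is tempered at the places above $p$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Cor.\ 1.3]{Shi11}, \cite[Thm.\ 1.2]{Car12}}]\label{thm:RP}
A conjugate self-dual cohomological cuspidal representation of $GL_n(\A_E)$ is
tempered at every finite place.
\end{thm}

\begin{thm}[{Gelbart--Rogawski \cite[\S5.1]{GR91}; see also \cite[\S3]{Haa15}}]\label{thm:GR}
Each of the two members of a local A-packet $\Pi(\xi_2)$ is a direct summand of a Weil
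representation of $U(\Q_2)$, cut out by a character of the compact center.
\end{thm}

Let $\psi$ be a nontrivial character of $\Q_2$. For a locally constant, compactly
supported function $f$ on $\E$ put $\hat f(y)=\int f(z)\psi(2\re z\bar y)\,dz$, with the
self-dual measure. The Weil representation $\rho_\psi$ of $SL_2(\Q_2)$ attached to the
norm form of $\E$ acts on these functions, and by \cite[Prop.\ 1.3]{JL70} it satisfies
\[
\rho_\psi\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)f(z)=\psi(tz\bar z)f(z),\qquad
\rho_\psi\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)f=\kappa\hat f,\qquad
\rho_\psi(-I)f(z)=\omega(-1)f(-z).
\]
Here $\kappa\neq0$ is a constant and $\omega$ is the quadratic character of $\E/\Q_2$.
Since $-1$ is not a norm from $\E$, we have $\omega(-1)=-1$.

\begin{lem}\label{lem:parity}
The group $\Delta=\{h\in SL_2(\Z_2)\mid h\equiv\pm I\Mod4\}$ fixes no nonzero vector of
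$\rho_\psi$.
\end{lem}

\begin{proof}
Let $f$ be fixed by $\Delta$. So is $\hat f$, as $\Delta$ is normal in $SL_2(\Z_2)$. By
the first formula, with $t\in4\Z_2$, both functions vanish outside the fractional ideal
\[
\{z\in\E\mid\psi(4z\bar z\Z_2)=1\}=a\Z_2[i].
\]
For $z,y$ in this ideal, $\re z\bar y\in a\bar a\Z_2$. Hence $\psi(4\re z\bar y)=1$, that
is, $\psi(2\re z\bar y)=\psi(-2\re z\bar y)$. It follows that $\hat f$ is even. Being
fixed by $-I$, it is also odd. So $\hat f=0$ and $f=0$.
\end{proof}

\begin{prop}\label{prop:weil}
A Weil representation of $U(\Q_2)$ has no nonzero $K_2$-fixed vector.
\end{prop}

\begin{proof}
Choose $\sqrt{-7}\in\Z_2$ and put $\alpha=2+i\sqrt{-7}$, so that $\alpha$ and $1+\alpha$
have norms $-3$ and $2$. The vector $e=(1,\alpha,-1-\alpha)$ and its cyclic shift are
then isotropic, and both are orthogonal to $w=(1,1,1)$. Modulo $1+i$ they are $(1,1,0)$
and $(0,1,1)$, so their inner product is a unit. Let $e'$ be the unit multiple of the
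shift for which $\langle e,e'\rangle=i$. The Gram determinant of $e,e',w$ is the unit
$-3$, so these vectors form a basis of $\Z_2[i]^3$.

Letting $SL_2(\Q_2)$ act on $W=\E e\oplus\E e'$ in the basis $e,e'$, and fix $w$, gives an
embedding $\iota\colon SL_2(\Q_2)\to U(\Q_2)$. If $h\equiv I\Mod4$ then
$\iota(h)\equiv I\Mod4$. Moreover, $\iota(-I)=\frac23ww^*-I$ has diagonal entries
$-\frac13\equiv1\Mod4$. Thus $\iota(\Delta)\subseteq K_2$.

The oscillator representation of $\E^3=W\perp\E w$ is the tensor product of those of $W$
and $\E w$, and up to scalars $SL_2(\Q_2)$ acts on the first factor only. Since
\[
\im\langle ze+z'e',\,ye+y'e'\rangle=\re(z\bar y')-\re(z'\bar y),
\]
$W$ is the tensor product of the symplectic plane with the quadratic space $\E$. So the
action on the first factor agrees projectively with $\rho_\psi$ for some $\psi$. Two
representations which agree projectively differ by a character, and $SL_2(\Q_2)$ is
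perfect. The restriction of our representation along $\iota$ is therefore a direct sum of
copies of $\rho_\psi$, and Lemma \ref{lem:parity} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ram}]
By Theorem \ref{thm:GR} and Proposition \ref{prop:weil}, $\pi$ is not of kind (a) in
Theorem \ref{thm:rog}. For kind (b) the argument is standard (cf.\ \cite[\S5]{EP22} and
\cite[Thm.\ 7.2]{EFMP}). If $n_j=1$ then $\Pi_j$ is a unitary character. If $n_j=3$ it is
cohomological. If $n_j=2$ it becomes cohomological after a twist by a Hecke character of
$E$ which extends the quadratic character of $E/\Q$; such a character is unitary and
conjugate self-dual, and shifts the exponents $a$ into $\frac12+\Z$. By Theorem
\ref{thm:RP}, every $\Pi_j$ is tempered above $p$. Hence so is $\Pi$, and $\pi_p$ is
tempered.
\end{proof}

\section{Golden gates and Ramanujan complexes}\label{sec:final}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:cayley}]
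\emph{Graphs and complexes.} Let $Y$ be $Y_q$ or $G_{p,q}$. The group $G_q'$, which is
$PSL_3(\F_q)$ or $PSU_3(\F_q)$, is transitive on $Y_q$. So by Proposition
\ref{prop:spec}(1), $\Lambda_p$ is transitive on $Y$ in either case. The stabilizer
$\Gamma$ of a point $y_0\in Y$ contains $\Lambda_p(q)$, and hence $\Gamma\backslash\B$ is
Ramanujan by Proposition \ref{prop:spec}(2).

The map $\Gamma\gamma v_0\mapsto y=\gamma^{-1}y_0$, for $\gamma\in\Lambda_p$, is a
bijection from the vertices of $\Gamma\backslash\B^{sp}$ to $Y$. It takes the neighbors
$\gamma sv_0$ to the points $s^{-1}y$, where $s\in S_p$. As $S_p$ is symmetric,
$\Gamma\backslash\B^{sp}$ is $Y^{p,q}$ or $X^{p,q}$, respectively. The edges of $\B^{sp}$
are the edges of $\B$ when $p\equiv1\Mod4$, and the non-backtracking $2$-walks between
hyperspecial vertices when $p\equiv3\Mod4$. This proves parts (2) and (3) of both
theorems.

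\emph{Gates.} It suffices to show that $S_p$ is golden for $PU(3)$. By \eqref{eq:sphere},
$n_\ell=|S_p^{(\ell)}|$ is the size of the sphere of radius $\ell$ in $\B^{sp}$, and
$p^\ell\le n_\ell\le|S_p|^\ell$. The lower bound is clear for the tree, and for
$PGL_3(\Q_p)$ the sphere contains the lattices $\Z_p(1,a,0)+p^\ell\Z_p^3$ with
$0\le a<p^\ell$. This proves growth.

For navigation, note that $|\gamma|$ is computed from a matrix for $\gamma\in\Lambda_p$ by
\eqref{eq:dist}, and is at most linear in its bit size. If $\gamma\ne1$, search $S_p$ for
an $s$ with $|s^{-1}\gamma|=|\gamma|-1$, and repeat. By \eqref{eq:sphere} this produces a
shortest word.

For covering we use the variance argument of \cite[\S3]{PS18}. Let
$f=\mathbf{1}_{B(1,\varepsilon)}-\varepsilon$, which has mean zero and
$\|f\|^2\le\varepsilon$. Outside $B(S_p^{(\ell)},\varepsilon)$ we have
$T_\ell f=-n_\ell\varepsilon$. So Proposition \ref{prop:spec}(3) gives
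\[
1-\mu\big(B(S_p^{(\ell)},\varepsilon)\big)\le\frac{\|T_\ell f\|^2}{n_\ell^2\varepsilon^2}
\le\frac{C(1+\ell)^c}{n_\ell\,\varepsilon},
\]
which tends to $0$ for $\varepsilon=(\log n_\ell)^{c+1}/n_\ell$. Approximation is proved
below.
\end{proof}

\subsection{Approximation}\label{subsec:approx}

Let $e_j,e_k,e_m$ be the standard basis in some order, and let $\zeta\in\{1,i\}$. By a
\emph{rotation} $R(t)$ we mean the unitary map which fixes $e_m$ and turns the real plane
with basis $e_j,\zeta e_k$ through the angle $t$. Givens elimination writes any element of
$SU(3)$ as a product of three elements of coordinate subgroups $SU(2)$, and Euler angles
write each of these as a product of three rotations. This can be done to accuracy $\delta$
in time polynomial in $\log\frac1\delta$. It therefore suffices to treat one rotation
$R(t)$.

\begin{proof}[Proof of property (3)]
We adapt the use of four squares in \cite{KMM13} and of reflections in \cite{Kli13}. For a
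unit vector $u$ let $r_u=I-2uu^*$. Then $R(t)=(r_ur_{e_j})^2$ for
$u=\cos\frac t4\,e_j+\sin\frac t4\,\zeta e_k$. Choose integers $a,b$ within $2$ of
$p^n\cos\frac t4$ and $p^n\sin\frac t4$, and no larger in absolute value. Then
$0\le p^{2n}-a^2-b^2=O(p^n)$. The unconditional algorithm of Rabin and Shallit \cite{RS86}
writes this integer as $x_1^2+x_2^2+x_3^2+x_4^2$ in expected time polynomial in $n$. The
unit vector
\[
v=p^{-n}\big((a+ix_1)e_j+(b+ix_2)\zeta e_k+(x_3+ix_4)e_m\big)
\]
is within $O(p^{-n/2})$ of $u$, so $\gamma=(r_vr_{e_j})^2\in U(\Z[1/p])$ is within
$O(p^{-n/2})$ of $R(t)$. From $r_vr_{e_j}\equiv I\Mod2$ we get $\gamma\equiv I\Mod4$, so
$\gamma\in\tilde\Lambda$. As $p^{4n}\gamma^{\pm1}$ are integral, $|\gamma|\le8n$ by
\eqref{eq:dist}. Take $n=2\log_p\frac1\delta+O(1)$, and apply navigation to $\gamma$.
\end{proof}

\begin{proof}[Proof of property ($3'$)]
This argument is formal, and is included only to cover the wording of \cite{EP22}. A
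rotation is presented to an algorithm by the binary digits of its angle. We split
$R(t)=R(x)R(t-x)$ so that these digits contain the answers, which gives $N=18$.

For each $\gamma$, the function $|\tr R(x)^*\gamma|^2$ is a trigonometric polynomial in $x$
of degree at most two, and two distinct ones agree at most four times per period. So
$[0,1]$ splits into $2^{O(\ell)}$ intervals, on each of which some fixed
$\gamma,\gamma'\in S_p^{(\ell)}$ are nearest to $R(x)$ and to $R(t-x)$ respectively.
Construct closed intervals $[0,1]=J_0\supset J_1\supset\cdots$, obtaining $J_\ell$ by
shrinking $J_{\ell-1}$ three times, each time by a predetermined factor $2^{O(\ell)}$. The
first step makes $\gamma,\gamma'$ constant. The second makes a predetermined block of
digits of $x$ spell a word for $\gamma$, and the third makes a later block of digits of
$t-x$ spell a word for $\gamma'$. For $x\in\bigcap J_\ell$, a point of $S_p^{(\ell)}$
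nearest to either factor $g$ is then read off the first $O(\ell^2)$ digits of its angle.
It lies in $B(g,\varepsilon)$ if any point of $S_p^{(\ell)}$ does.
\end{proof}

\end{document}
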